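\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\P{\mathcal{P}}
\def\e{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\Box$\medskip}

\begin{document}
\title{\bf A short proof of the classification of transition fronts in domains with multiple branches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper deals with bistable reaction-diffusion-advection equations in unbounded domains with several branches, which need not be straight. Suppose that the branches carry almost-planar fronts with nonzero speeds, and that the solution coming from any single branch propagates completely. A theorem of Guo states that every transition front then enters through some branches as almost-planar fronts and leaves in the same way through the others. We give a short self-contained proof of this theorem and of the accompanying existence and convergence results. All of them are derived from one stability estimate in a piece of a branch and from the Harnack inequality. The earlier assumptions on the uniqueness of the fronts and on the limits of the branches at infinity are not needed.
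\end{abstract}

\section{Introduction}

We study the reaction-diffusion-advection problem
\be\label{eq}
\left\{\begin{array}{ll}
u_t-\mathrm{div}(A(x)\nabla u)+q(x)\cdot\nabla u=f(x,u),& t\in\R,\ x\in\Omega,\\
\nu A(x)\nabla u=0,& t\in\R,\ x\in\partial\Omega,
\end{array}\right.
\ee
where $\Omega\subset\R^N$, $N\ge2$, is an unbounded domain with outward normal $\nu$. All domains are smooth, in the sense that their boundaries are uniformly $C^{2,\mu}$ for some $\mu>0$. Solutions are classical and take values in $[0,1]$.

The matrix field $A$ is uniformly elliptic and globally $C^{1,\mu}$, and $q$ is globally $C^{0,\mu}$. The reaction $f$ is uniformly $C^{0,\mu}$ in $x$ and $C^{1,\mu}$ in $u$. It vanishes at $u=0$ and $u=1$, and these states are uniformly stable: for some $\gamma>0$ and all $x$,
\be\label{stable}
f(x,u)\le-\gamma u\ \text{ for $u$ near $0$},\qquad f(x,u)\ge\gamma(1-u)\ \text{ for $u$ near $1$},
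\ee
the neighborhoods being independent of $x$.

A \emph{tube} in the direction $e\in\mathbb S^{N-1}$ is a smooth domain of the form
$$\{x\in\R^N:\ x-(x\cdot e)e\in\omega(x\cdot e)\}+x_0,$$
where the sections $\omega(s)\subset e^\perp$, $s\in\R$, are non-empty, connected and contained in a fixed ball. The half corresponding to $s>0$ is a \emph{branch}. We assume that, outside some ball, $\Omega$ is the union of $m\ge2$ disjoint branches $\H_1,\dots,\H_m$ with directions $e_1,\dots,e_m$. An \emph{extension} of $\H_i$ is a tube having $\H_i$ as its half, together with coefficients which satisfy the above hypotheses and agree with $A,q,f$ in the branch.

Let us recall what is known for the Laplacian and a bistable reaction $f(u)$. In a straight cylinder, planar fronts exist and are stable \cite{FM}. Entire solutions emanating from a planar front were constructed in exterior domains in \cite{BHM} and in cylinders of varying section in \cite{BBC,P}. Depending on the geometry, they may invade the whole domain or be blocked. For several straight branches, Guo, Hamel and Sheng \cite{GHS} described these solutions at large time, and conjectured that there are no other transition fronts when no blocking occurs. Guo \cite{G} proved this conjecture in the general setting of \eqref{eq}. We refer to \cite{YSW} for ignition reactions and for references on time-periodic equations and systems.

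The notion of transition front is due to Berestycki and Hamel. We write $d_\Omega$ for the geodesic distance in $\overline\Omega$.

\begin{definition}[\cite{BH}]\label{TF}
An entire solution $u:\R\times\overline\Omega\to(0,1)$ of \eqref{eq} is a transition front connecting $0$ and $1$ if, for each $t$, $\Omega$ is the disjoint union of two open sets $\Omega_t^\pm$ and of their common boundary $\Gamma_t$ in $\Omega$, in such a way that:
\begin{itemize}
\item[(i)] $d_\Omega(\cdot,\Gamma_t)$ is unbounded on each of $\Omega_t^\pm$, and $\Gamma_t$ is contained in a bounded number of continuous graphs;
\item[(ii)] for every $M>0$ there is $r_M$ such that, for all $t\in\R$ and $x\in\Gamma_t$, there are $y^\pm\in\Omega^\pm_t$ with $d_\Omega(x,y^\pm)\le r_M$ and $d_\Omega(y^\pm,\Gamma_t)\ge M$;
\item[(iii)] for every $\e>0$ there is $M_\e>0$ such that, whenever $d_\Omega(x,\Gamma_t)\ge M_\e$, one has $u(t,x)\ge1-\e$ if $x\in\overline{\Omega^+_t}$ and $u(t,x)\le\e$ if $x\in\overline{\Omega_t^-}$.
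\end{itemize}
\end{definition}

We assume that the extended branches carry almost-planar fronts in both directions. All the limits below are uniform.

\begin{assumption}\label{Ar}
For each $i$, there are $c^i_r\ne0$ and an entire solution $u^i_r$ in an extension of $\H_i$ which tends to $1$ as $x\cdot e_i-c^i_rt\to-\infty$ and to $0$ as $x\cdot e_i-c^i_rt\to+\infty$.
\end{assumption}

\begin{assumption}\label{Al}
For each $i$, there are $c^i_l\in\R$ and an entire solution $u^i_l$ in an extension of $\H_i$ which tends to $1$ as $x\cdot e_i+c^i_lt\to+\infty$ and to $0$ as $x\cdot e_i+c^i_lt\to-\infty$.
\end{assumption}

The first result provides the solutions which come from a given set of branches.

\begin{theorem}\label{th1}
Let Assumption~\ref{Al} hold, and split $\{1,\dots,m\}$ into two non-empty sets $I$ and $J$ with $c^i_l>0$ for $i\in I$. For any real numbers $(\sigma_i)_{i\in I}$, problem \eqref{eq} has a unique entire solution $u$ such that, as $t\to-\infty$,
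\be\label{past}
\left\{\begin{array}{ll}
u(t,x)-u^i_l(t+\sigma_i,x)\to0&\text{uniformly in }\overline{\H_i}\cap\overline\Omega,\ i\in I,\\[2pt]
u(t,x)\to0&\text{uniformly in }\overline{\Omega\setminus\bigcup_{i\in I}\H_i}.
\end{array}\right.
\ee
This solution is increasing in $t$.
\end{theorem}

Let $p(x)=\lim_{t\to+\infty}u(t,x)$, the limit being locally uniform. We say that $u$ \emph{propagates completely} if $p\equiv1$. In the next three statements, Assumption~\ref{Ar} holds as well and $u$ is the solution of Theorem~\ref{th1}.

\begin{corollary}\label{cor1}
If $j\in J$ and $c^j_r<0$, then $\sup_{\H_j\cap\Omega}p<1$.
\end{corollary}

\begin{theorem}\label{th2}
Let $j\in J$, and suppose that $p(x)\to1$ as $x\cdot e_j\to+\infty$ in $\H_j$. Then $c^j_r>0$, and there is $\tau_j\in\R$ such that
$$u(t,x)-u^j_r(t+\tau_j,x)\to0\quad\text{as }\min(t,x\cdot e_j)\to+\infty,\ x\in\overline{\H_j}.$$
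In particular, as $t\to+\infty$, the convergence is uniform for $x\cdot e_j\ge\e t$, for any $\e>0$.
\end{theorem}

\begin{corollary}\label{cor2}
If $u$ propagates completely, then, as $t\to+\infty$,
\be\label{future}
\left\{\begin{array}{ll}
u(t,x)-u^j_r(t+\tau_j,x)\to0&\text{uniformly in }\overline{\H_j}\cap\overline\Omega,\ j\in J,\\[2pt]
u(t,x)\to1&\text{uniformly in }\overline{\Omega\setminus\bigcup_{j\in J}\H_j}.
\end{array}\right.
\ee
Moreover $u$ is a transition front whose sets are determined, for some $\Lambda>0$, by
\be\label{sets}
\begin{array}{ll}
\Omega^+_t=\bigcup_{i\in I}\{x\in\H_i:\ x\cdot e_i>c^i_l|t|+\Lambda\}&\text{for }t\le0,\\[3pt]
\Omega^-_t=\bigcup_{j\in J}\{x\in\H_j:\ x\cdot e_j>c^j_rt+\Lambda\}&\text{for }t>0.
\end{array}
\ee
\end{corollary}

The main result is the classification of all transition fronts.

\begin{theorem}\label{th3}
Let Assumptions~\ref{Ar} and~\ref{Al} hold. Suppose that, for each $i$, there is a time-increasing solution $u_i$ which satisfies \eqref{past} with $I=\{i\}$, $\sigma_i=0$, and propagates completely. Then all the speeds $c^i_l,c^i_r$ are positive, and the transition fronts of \eqref{eq} connecting $0$ and $1$ are exactly the solutions given by Theorem~\ref{th1}. Each of them satisfies \eqref{past}, \eqref{future} and \eqref{sets}.
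\end{theorem}

\begin{remark}\label{rem}{\rm
These five statements contain Theorem~1.7, Corollary~1.8, Theorem~1.9, Corollary~1.10 and Theorem~1.12 of \cite{G}. That paper also assumes that $u^i_l$ and $u^i_r$ are unique up to time shifts, that the translates of each branch and of its coefficients converge at infinity, and that every limiting problem has unique almost-planar fronts. We use none of this.

The condition $c^i_r\neq0$ is implicit in \cite{G}: positive speeds are assumed in its abstract, and its proofs conclude that $c^i_r>0$ once $c^i_r<0$ has been excluded. Example~2 in Section~5 shows that the condition has to be imposed.}
\end{remark}

The proof in \cite{G} builds separate barriers for the past, for the future and for the classification. The last ones rest on exponential asymptotics of the fronts and on estimates for time derivatives of entire solutions in $\Omega$, and one of them has to be restarted infinitely often. Here a single estimate does most of this work (Lemma~\ref{stab}). It says that an error of size $\eta$ at the ends of any piece of a branch shifts a front by $O(\eta)$ only, however long it acts, because the front passes each end just once. With the Harnack inequality, it selects the shift of a trapped solution, by the same argument at $t=-\infty$ and at $t=+\infty$ (Lemma~\ref{phase}). The classification then needs one more subsolution, which need not move at the right speed, and it is carried out in each branch separately.

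Several ingredients come from earlier work. The form of the barriers and the sum of two diverging fronts go back to Fife and McLeod \cite{FM}. The exponential weights adapted to the boundary are of the kind used in \cite{BHM,G}. Sliding in time is the method of \cite{BH}. Lemma~\ref{phase} is a version of the squeezing technique of Chen \cite{C}; see \cite{MNRR,SS,Z} for related arguments in heterogeneous media. The idea of locating a transition front through the large regions where it is close to $1$ is taken from \cite{H,GHS,G}.

Section~2 contains the stability estimate and the proofs of Theorem~\ref{th1} and Corollary~\ref{cor1}. Theorem~\ref{th2} and Corollary~\ref{cor2} are proved in Section~3, and Theorem~\ref{th3} in Section~4. Section~5 gives two examples.

\section{Existence of entire solutions}

We write $\P v=v_t-\mathrm{div}(A\nabla v)+q\cdot\nabla v$ and omit $x$ in $f(x,v)$. In a tube or branch of direction $e$, we put $s=s(x)=x\cdot e$. Let $\H_i(\alpha)=\{x\in\overline{\H_i}:s\ge\alpha\}$, and fix $L>0$ so large that $\H_i(L-1)$ lies in the region where $\Omega$ is the union of its branches. The rest of $\overline\Omega$ is bounded.

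Extend $f$ affinely outside $[0,1]$ as a $C^1$ function of $u$. By \eqref{stable}, after decreasing $\gamma$, there are $\theta\in(0,1/4)$ and $K\ge\gamma$ such that, in $\Omega$ and in the extensions,
\be\label{f}
|f_u|\le K,\qquad f_u\le-\gamma\ \text{ on }(-\infty,2\theta]\text{ and on }[1-2\theta,+\infty).
\ee

Apart from the maximum principle, we use three standard facts.
\begin{itemize}
\item[(S)] By the Schauder estimates \cite{L}, the time derivative of an entire solution is uniformly continuous and bounded, say by $K$.
\item[(G)] The geodesic diameter of a slab $\{|s-\xi|\le R\}$ of a tube is bounded independently of $\xi$. Indeed, the slab is connected because the sections are, it is covered by a bounded number of small balls, and the boundary is uniformly smooth.
\item[(H)] For each $R\ge1$ there is $C_R$ with the following property. Let $\e\ge0$, and let $w\ge-\e$ be the difference of two solutions in $[t-R-1,t]\times\{|s-s(x)|\le R+1\}$. Then
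$$w(t',y)\le C_R\,(w(t,x)+2\e)\quad\text{if }1\le t-t'\le R\text{ and }|s(y)-s(x)|\le R.$$
This is the parabolic Harnack inequality with bounded right-hand side \cite{AS}, applied to $w+\e$ along a chain of balls as in (G). Near the boundary, one flattens it and reflects evenly.
\end{itemize}

\subsection{Comparison with almost-planar fronts}

\begin{lemma}\label{order}
Let $u,v$ be entire solutions in $\Omega$ or in an extension. Suppose that, for some $T$, at each point $(t,x)$ with $t\le T$ one has $u\le2\theta$, or $v\ge1-2\theta$, or $u\le v$. Then $u\le v$ everywhere.
\end{lemma}

\begin{proof}
Where $t\le T$ and $w=u-v>0$, both $u$ and $v$ lie in the same interval of \eqref{f}, so that $\P w\le-\gamma w$. Hence $w\le e^{-\gamma(t-t_0)}$ for $t_0\le t\le T$. Let $t_0\to-\infty$, and use the comparison principle after time $T$.
\end{proof}

To treat both directions together, we call \emph{invading front} an entire solution $U$ in an extension such that, for some $c\ne0$ and with $z=t-s/c$,
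$$U\le\e\ \text{ for }z\le-M(\e),\qquad U\ge1-\e\ \text{ for }z\ge M(\e),$$
for all $\e>0$ and some $M(\e)>0$. This covers $u^i_r$ if $c^i_r>0$, with $c=c^i_r$, and $u^i_l$ if $c^i_l>0$, with $c=-c^i_l$. We set $M=M(\theta)$ and $U_a(t,x)=U(t+a,x)$. Since there are finitely many such fronts, all constants will be chosen common to them.

\begin{lemma}\label{mono}
An invading front satisfies $\inf_{|z|\le R}U_t>0$ for every $R>0$, and $U_t\to0$ uniformly as $|z|\to\infty$.
\end{lemma}

\begin{proof}
The limit follows from (S). For $0<h\le2M$, let $w_h=U_h-U$. We claim that
\be\label{wh}
w_h\ge0\ \text{ everywhere}\quad\Longrightarrow\quad w_h\ge k_Rh\ \text{ for }|z|\le R,
\ee
where $k_R>0$ does not depend on $h$. Given $(t,x)$ with $|z|\le R$, take $y$ with $z(t-1,y)=M$, and let $t_1=t-1-4M$. Then
$$\int_{t_1}^{t-1}w_h(t',y)\,dt'=\int_{t-1}^{t-1+h}U(t',y)\,dt'-\int_{t_1}^{t_1+h}U(t',y)\,dt'\ge(1-2\theta)h.$$
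Thus $w_h(t',y)\ge h/(8M)$ for some $t'\in[t_1,t-1]$, and (H) gives \eqref{wh}.

The set of $h\in(0,2M]$ such that $w_h\ge0$ is relatively closed, and it contains $2M$ by Lemma~\ref{order}. It is also relatively open. Indeed, if $h$ belongs to it and $h'$ is close to $h$, then $U<U_{h'}$ for $|z|\le M$ by \eqref{wh} and (S), while $U\le\theta$ or $U_{h'}\ge1-\theta$ elsewhere, so Lemma~\ref{order} applies. Hence $w_h\ge0$ for all $h\in(0,2M]$. Divide \eqref{wh} by $h$ and let $h\to0$.
\end{proof}

From now on $k=\inf_{|z|\le M}U_t>0$. The next lemma is our main tool. Its constants do not depend on the size of $Q$ or on the position of the front relative to $Q$.

\begin{lemma}\label{stab}
Let $U$ be an invading front. There are $\lambda>0$, $C\ge1$ and $0<\delta\le1/(2C)$ with the following property. Let $a\in\R$, let $\e,\eta\in[0,\delta]$, and let $v$ be a solution in $Q=[t_0,t_1]\times\{\alpha\le s\le\beta\}$, where $\beta\le+\infty$. Put
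$$\mathcal E=\e e^{-\gamma(t-t_0)}+C\eta\,e^{-\lambda\min(s-\alpha,\beta-s)}.$$
\begin{itemize}
\item[(a)] If $v\ge U_a-\e$ at $t=t_0$ and $v\ge U_a-\eta$ on the ends $s=\alpha,\beta$, then $v\ge U_{a-C(\e+\eta)}-\mathcal E$ in $Q$.
\item[(b)] If $v\le U_a+\e$ at $t=t_0$ and $v\le U_a+\eta$ on the ends, then $v\le U_{a+C(\e+\eta)}+\mathcal E$ in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Translating $v$ in time, we may take $a=0$. Let $d\ge0$ be a $C^2$ function on the tube, bounded together with its first and second derivatives, such that $\nu A\nabla d\ge|\nu Ae|$ on the boundary. Near the boundary, one can take a constant minus a large multiple of the distance function. Fix $\lambda$ so small that $e^{\lambda d}\le2$ and that the functions $\phi=e^{\lambda(d\pm s)}$ satisfy $|\P\phi|\le\gamma\phi$. They also satisfy $\nu A\nabla\phi\ge0$. Therefore
$$E=\e e^{-\gamma(t-t_0)}+\eta e^{\lambda(d+\alpha-s)}+\eta e^{\lambda(d+s-\beta)}$$
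satisfies $\P E\ge-\gamma E$, $\nu A\nabla E\ge0$ and $0\le E\le5\delta$ in $Q$. Terms containing $\beta$ are omitted if $\beta=+\infty$.

At the points of $Q$ where $|z|\le M+1$, we have $|s-ct|\le|c|(M+1)$, and hence
$$E\le g(t):=\e e^{-\gamma(t-t_0)}+2e^{\lambda|c|(M+1)}\eta\,\big(e^{-\lambda|ct-\alpha|}+e^{-\lambda|ct-\beta|}\big).$$
Since $c\ne0$, there is $C\ge4$, independent of $t_0,t_1,\alpha,\beta$, such that
$$h(t):=\frac{\gamma+K}{k}\int_{t_0}^tg\le C(\e+\eta).$$
Take $\delta=\min(\theta/5,1/(2C))$. Then $E\le\min(\theta,\mathcal E)$ and $h\le1$.

Let $\underline v=U(t-h(t),x)-E$. With $U$ and $U_t$ evaluated at $(t-h(t),x)$,
$$\P\underline v-f(\underline v)\le-h'U_t+\gamma E+f(U)-f(U-E).$$
If $|z-h|\ge M$, the right-hand side is nonpositive by \eqref{f}. Otherwise it is at most $-kh'+(\gamma+K)g=0$. So $\underline v$ is a subsolution. Since $U$ is increasing in $t$, the hypotheses of (a) give $\underline v\le v$ at $t=t_0$ and on the ends, and (a) follows. For (b), the same computation shows that $U(t+h(t),x)+E$ is a supersolution.
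\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

When $c^i_l>0$, the front $u^i_l$ tends to $0$ on bounded sets as $t\to-\infty$. We may thus replace $\H_i$ by $\H_i(L)$ in \eqref{past}.

\medskip\noindent{\it Step 1: existence.} For $i\in I$, let $V_i=u^i_l(\cdot+\sigma_i,\cdot)$, and let $\Sigma$ be the union of the sections $\{s=L\}$ of these branches. Let $\e_n$ be the largest value of the functions $V_i(-n,\cdot)$ on their sections. Denote by $v_n$ the solution of \eqref{eq} for $t\ge-n$ whose initial value is $(V_i(-n,\cdot)-\e_n)^+$ in $\H_i(L)$, $i\in I$, and $0$ elsewhere.

Fix $D$ with $Ce^{-\lambda D}\le1/4$. Given $\eta\in(0,\delta]$, choose $T$ such that $V_i(t+1,x)\le\eta/4$ for $t\le T$, $L\le s\le L+D$ and $i\in I$. Let $-n<t^*\le T$, and suppose that $v_n\le\eta$ on $[-n,t^*]\times\Sigma$. By Lemma~\ref{stab}(b),
\be\label{up}
v_n(t,x)\le V_i(t+C\eta,x)+C\eta e^{-\lambda(s-L)}\quad\text{in }[-n,t^*]\times\H_i(L).
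\ee
This is at most $\eta/2$ at $s=L+D$. The constant $\eta/2$ is a supersolution, so $v_n\le\eta/2$ outside $\bigcup_{i\in I}\H_i(L+D)$ up to time $t^*$, and in particular on $\Sigma$. By continuity, $v_n$ cannot reach the value $\eta$ on $\Sigma$ before time $T$. Both bounds therefore hold with $t^*=T$.

Since $\e_n\le\eta$ and $V_i\le\eta$ on its section for $t\le T$, Lemma~\ref{stab}(a) also gives $v_n\ge V_i(\cdot-2C\eta,\cdot)-2C\eta$ in $[-n,T]\times\H_i(L)$. By parabolic estimates, a subsequence of $(v_n)$ converges to an entire solution $u$. For $t\le T$, it satisfies $|u-V_i|\le2C(K+1)\eta$ in $\H_i(L)$, $i\in I$, and $u\le\eta$ elsewhere. As $\eta$ is arbitrary, \eqref{past} holds. The strong maximum principle gives $0<u<1$.

\medskip\noindent{\it Step 2: monotonicity and uniqueness.} Let $u$ and $v$ satisfy \eqref{past} with data $(I,\sigma)$ and $(I',\sigma')$. We claim that
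\be\label{comp}
I\subset I'\ \text{ and }\ \sigma_i\le\sigma_i'\ \text{ for all }i\in I\quad\Longrightarrow\quad u\le v.
\ee
Fix $h>0$ and let $t$ be very negative. Outside $\bigcup_{i\in I}\H_i(L)$ we have $u\le2\theta$. In $\H_i(L)$, $i\in I$, we have $u\le2\theta$ if $z+\sigma_i\le-M$, and $v(t+h,x)\ge1-2\theta$ if $z+\sigma_i\ge M$. In between, $u(t,x)<v(t+h,x)$ by Lemma~\ref{mono}. Lemma~\ref{order} yields $u\le v(\cdot+h,\cdot)$, and \eqref{comp} follows as $h\to0$.

Uniqueness and monotonicity in $t$ are special cases of \eqref{comp}. The monotonicity is strict by the strong maximum principle.\hfill$\Box$

\subsection{Proof of Corollary~\ref{cor1}}

For the equation with reaction $-f(x,1-u)$, the function $1-u^j_r$ is a front as in Assumption~\ref{Al}, with speed $-c^j_r>0$. Theorem~\ref{th1} thus gives a time-decreasing solution $v<1$ of \eqref{eq} such that, as $t\to-\infty$, $v-u^j_r\to0$ uniformly in $\H_j(L)$ and $v\to1$ uniformly elsewhere. Since $u\to0$ uniformly in $\H_j(L)$, Lemma~\ref{order} gives $u\le v$. Hence $p\le v(t_0,\cdot)<1$ for every $t_0$. If $t_0$ is very negative, then $v(t_0,\cdot)\le1/2$ far out in $\H_j$, and the conclusion follows.\hfill$\Box$

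\section{Large time behavior}

The following lemma concerns $t\to+\infty$ when $c>0$, and $t\to-\infty$ when $c<0$.

\begin{lemma}\label{phase}
Let $U$ be an invading front in an extension of $\H_i$, and let $v$ be an entire solution of \eqref{eq}. Write $o(1)$ for functions on $\R\times\H_i(L)$ which tend to $0$ as $\min(s,ct)\to+\infty$. If
\be\label{trap}
U_a-o(1)\le v\le U_b+o(1)
\ee
for some $a,b\in\R$, then $v=U_\tau+o(1)$ for some $\tau\in\R$.
\end{lemma}

\begin{proof}
Evaluating \eqref{trap} on $\{z=0\}$ and using Lemma~\ref{mono}, we see that it forces $a\le b$. As $U_t$ is bounded, there are a largest $a$ and a smallest $b$ for which \eqref{trap} holds. Suppose that these satisfy $a<b$.

By Lemma~\ref{mono}, $U_b-U_a\ge2\kappa$ on $\{z=0\}$ for some $\kappa>0$. So one of $v-U_a$ and $U_b-v$ is at least $\kappa$ at points $(t_n-1,y_n)$ with $z=0$ and $ct_n\to+\infty$. Say it is $v-U_a$. Choose $R$ such that
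$$\partial_tU_{a'}\le\frac1{8C}\quad\text{for }|z|\ge R\text{ and }a'\in[a,b].$$
By (H) and \eqref{trap}, there is $\kappa'>0$ such that, for large $n$, $v\ge U_a+\kappa'$ at the points where $t=t_n$ and $|z|\le R$. Fix $h\in(0,b-a)$ with $Kh\le\kappa'$ and $\e:=h/(4C)\le\delta$. Then $v\ge U_{a+h}$ at those points.

Now take $r\ge L$ such that $v\ge U_a-\e/2$ for $\min(s,ct)\ge r$. If moreover $|z|\ge R$, the choice of $R$ gives $v\ge U_{a+h}-\e$. This inequality therefore holds on the whole set $\{t=t_n,\ s\ge r\}$ for large $n$, and on the end $s=r$ whenever $ct\ge r':=r+|c|R$. Since $2C\e=h/2$, Lemma~\ref{stab}(a) yields
$$v\ge U_{a+h/2}-\e e^{-\gamma(t-t_n)}-C\e e^{-\lambda(s-r)}\quad\text{for }s\ge r,\ t\ge t_n,\ ct\ge r',$$
for all large $n$. If $c>0$, fix $n$; if $c<0$, let $n\to\infty$. In both cases $v\ge U_{a+h/2}-o(1)$, which contradicts the maximality of $a$.

If instead $U_b-v\ge\kappa$ along the sequence, the same argument with Lemma~\ref{stab}(b) replaces $b$ by $b-h/2$. Hence $a=b$.
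\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Corollary~\ref{cor1} and Assumption~\ref{Ar}, $c^j_r>0$, so $U=u^j_r$ is an invading front. Choose $\alpha\ge L$ and $t_0$ such that $u\ge1-\delta$ on the section $\{s=\alpha\}$ of $\H_j$ for $t\ge t_0$. Then choose $a$ such that $U_a(t_0,\cdot)\le\delta$ in $\H_j(\alpha)$. Lemma~\ref{stab}(a) gives $u\ge U_{a-1}-o(1)$.

Next, by \eqref{past}, there is $t_1$ such that $u(t_1,\cdot)\le\delta$ in $\H_j(\alpha)$. Choose $b$ such that $U_b\ge1-\delta$ on $\{s=\alpha\}$ for $t\ge t_1$. Lemma~\ref{stab}(b) gives $u\le U_{b+1}+o(1)$. We conclude by Lemma~\ref{phase}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
On bounded sets, $u$ and the fronts $u^j_r$, $j\in J$, tend to $1$ as $t\to+\infty$. With Theorem~\ref{th2}, this gives the first line of \eqref{future}. For $i\in I$ and $\e>0$, \eqref{past} shows that $u\ge1-\e$ in some $\H_i(\alpha)$ at some time, hence at all later times. This gives the second line.

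Take $\Lambda=L$ in \eqref{sets}. Each of $\Omega^\pm_t$ contains the end of a branch. The interface consists of at most $m$ sections, which stay bounded for bounded $t$ and all go to infinity as $|t|\to\infty$. Thus (i) and (ii) of Definition~\ref{TF} hold. Given $\e$, choose $T$ such that the errors in \eqref{past} and \eqref{future} are at most $\e/2$ for $|t|\ge T$. For these times, (iii) follows from (G). For $|t|\le T$, a point far from $\Gamma_t$ lies far out in a branch. If the index of that branch is in $I$, the point is in $\overline{\Omega_t^+}$ and $u(t,x)\ge u(-T,x)\ge1-\e$. Otherwise it is in $\overline{\Omega_t^-}$ and $u(t,x)\le u(T,x)\le\e$.
\end{proof}

\section{Uniqueness of transition fronts}

Throughout this section the hypotheses of Theorem~\ref{th3} hold.

\subsection{Preliminaries}

We first check the signs of the speeds. As $t\to-\infty$, $u_i$ decreases to a stationary solution which vanishes in the other branches, hence everywhere by the strong maximum principle. By \eqref{past}, $u^i_l(t,x)\to0$ as $t\to-\infty$ for every $x\in\H_i(L)$. This is impossible if $c^i_l\le0$, so $c^i_l>0$. Theorem~\ref{th2}, applied to $u_i$ with $i\ne j$, then gives $c^j_r>0$ for every $j$.

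Given $\e$ and $R$, we say that a solution $u$ has a \emph{plateau} at $\xi$ in $\H_i$ at time $t$ if $\xi\ge L+R$ and $u(t,\cdot)\ge1-\e$ on the slab $\{|s-\xi|\le R\}$ of that branch.

\begin{lemma}\label{spread}
For every small $\e>0$ there is $R$ such that, if a solution $u$ has a plateau at $\xi$ in $\H_i$ at time $t_0$, then
$$u(t,x)\ge1-2\e\quad\text{for }t\ge t_0\text{ and }x\in\H_i(\xi)\text{ with }s\le\xi+c^i_r(t-t_0)/2.$$
\end{lemma}

\begin{proof}
Let $\e'=\gamma\e/(2K)\le\e/2$, $M'=M(\e')$ and $R=2M'\max_i\max(c^i_l,c^i_r)$. We freeze one front and let the other move at half its speed. In $\H_i(L)$, set
$$V(x)=u^i_l\Big(M'-\frac{\xi}{c^i_l},x\Big),\qquad W(t,x)=u^i_r\Big(M'+\frac{\xi}{c^i_r}+\frac{t-t_0}2,x\Big),\qquad\underline u=V+W-1-\e.$$
We have $V\le\e'$ for $s\le\xi-R$ and $W(t_0,\cdot)\le\e'$ for $s\ge\xi+R$. Hence $\underline u\le u$ at $t=t_0$ and on the end $s=L$. Also
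\be\label{VW}
V\ge1-\e'\ \text{ for }s\ge\xi,\qquad W\ge1-\e'\ \text{ for }s\le\xi+c^i_r(t-t_0)/2.
\ee
So at each point with $t\ge t_0$, one of $V,W$ is at least $1-\e'$. Call the other one $Y$, and let $U$ be the front which defines $Y$. With each front evaluated at its argument above, and since $2K\e'=\gamma\e$,
\begin{align*}
\P\underline u-f(\underline u)&=-\partial_tu^i_l-\tfrac12\partial_tu^i_r+f(V)+f(W)-f(V+W-1-\e)\\
&\le-\tfrac12U_t+f(Y)-f(Y-\e)+\gamma\e.
\end{align*}
Let $\e\le\theta$. If $Y\le\theta$ or $Y\ge1-\theta$, this is nonpositive by \eqref{f}. Otherwise it is at most $-k/2+(K+\gamma)\e$, which is negative for small $\e$. As $\nu A\nabla\underline u=0$, the comparison principle gives $u\ge\underline u$, and \eqref{VW} completes the proof.
\end{proof}

\begin{lemma}\label{near}
Let $u$ be a transition front and let $\e,R>0$. There is $r$ such that, whenever $u(t,x)>\e$, $u$ has a plateau at time $t$ whose slab lies within geodesic distance $r$ of $x$.
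\end{lemma}

\begin{proof}
By (G), there is $\rho$ such that every geodesic ball of radius $\rho$ in $\overline\Omega$ contains a slab $\{|s-\xi|\le R\}$ of some branch, with $\xi\ge L+R$. If $u(t,x)>\e$, then Definition~\ref{TF}(iii) shows that $x\in\overline{\Omega^+_t}$ or $d_\Omega(x,\Gamma_t)<M_\e$. In either case, (ii) provides $y\in\overline{\Omega_t^+}$, at bounded distance from $x$, with $d_\Omega(y,\Gamma_t)\ge M_\e+\rho$. By (iii), $u(t,\cdot)\ge1-\e$ in the ball of radius $\rho$ centered at $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}}

Every solution given by Theorem~\ref{th1} lies above a time shift of some $u_i$, by \eqref{comp}. It therefore propagates completely, and by Corollary~\ref{cor2} it is a transition front satisfying \eqref{future} and \eqref{sets}. It remains to show that an arbitrary transition front $u$ satisfies \eqref{past}. Below, $\e\le\delta/2$ is small enough for Lemma~\ref{spread}, $R$ is given by that lemma, and $r$ by Lemma~\ref{near}.

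\medskip\noindent{\it Step 1: $u\to0$ locally uniformly as $t\to-\infty$.} Otherwise $u(t_n,x_n)>\e$ for some small $\e$, some $t_n\to-\infty$ and some bounded sequence $(x_n)$. By Lemma~\ref{near}, along a subsequence, $u$ has plateaus at the times $t_n$ in one branch $\H_i$, at positions $\xi_n$ bounded by some $\xi$. Letting $n\to\infty$ in Lemma~\ref{spread}, we get
$$u\ge1-2\e\ge1-2\theta\quad\text{in }\R\times\H_i(\xi).$$
For any $\tau$, we have $u_i(t+\tau,\cdot)\le2\theta$ outside $\H_i(\xi)$ when $t$ is very negative. By Lemma~\ref{order}, $u\ge u_i(\cdot+\tau,\cdot)$. Letting $\tau\to+\infty$ gives $u\equiv1$, a contradiction.

\medskip\noindent{\it Step 2: in each $\H_i(L)$, as $t\to-\infty$, either $u\to0$ uniformly, or $u-u^i_l(\cdot+\sigma_i,\cdot)\to0$ uniformly for some $\sigma_i$.} Write $U=u^i_l$ and $c_l=c^i_l$, so that $z=t+s/c_l$. Suppose that the first alternative fails. Then, for some small $\e$ and some $t_n\to-\infty$, the function $u(t_n,\cdot)$ is at least $2\e$ somewhere in $\H_i(L)$. Let $x_n$ be such a point with the least value of $s$, and put
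$$\xi_n=s(x_n),\qquad a_n=-t_n-\frac{\xi_n}{c_l},\qquad T_n=t_n+\frac{\xi_n-L}{c_l}=-a_n-\frac{L}{c_l},\qquad B=M(\delta)+\frac r{c_l}.$$
Thus $z+a_n=(s-\xi_n)/c_l$ at time $t_n$, and $z+a_n=t-T_n$ on $\{s=L\}$. By Step~1, $\xi_n\to+\infty$, and there is $T$ such that $u\le\delta$ on $\{s=L\}$ for $t\le T$.

At time $t_n$ we have $u\le\delta$ for $L\le s<\xi_n$ and $U_{a_n+B}\ge1-\delta$ for $s\ge\xi_n$. Lemma~\ref{stab}(b) gives
\be\label{above}
u\le U_{a_n+B+1}+e^{-\gamma(t-t_n)}+e^{-\lambda(s-L)}\quad\text{for }t_n\le t\le T,\ s\ge L.
\ee
By Lemma~\ref{near}, for large $n$, $u$ has a plateau at time $t_n$ in the same branch, at some $\beta_n$ with $|\beta_n-\xi_n|\le r$. By Lemma~\ref{spread}, $u\ge1-\delta$ on $\{s=\beta_n\}$ for all $t\ge t_n$. Moreover $U_{a_n-B}\le\delta$ at time $t_n$ for $s\le\beta_n$, and on $\{s=L\}$ for $t\le T_n$. Lemma~\ref{stab}(a) gives
\be\label{below}
u\ge U_{a_n-B-1}-e^{-\gamma(t-t_n)}-e^{-\lambda\min(s-L,\beta_n-s)}\quad\text{for }t_n\le t\le T_n,\ L\le s\le\beta_n.
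\ee

Along a subsequence, $a_n\to a\in[-\infty,+\infty]$. If $a=-\infty$, then \eqref{above} yields $u\le e^{-\lambda(s-L)}$ for $t\le T$. This contradicts $u(t_n,x_n)\ge2\e$, since $\xi_n\to+\infty$. If $a=+\infty$, then $T_n\to-\infty$, while $T_n-t_n\to+\infty$. Taking $t=T_n$ in \eqref{below} and using Step~1, we obtain
$$0\ge U(-L/c_l-B-1,x)-e^{-\lambda(s-L)}\quad\text{for all }x\in\H_i(L),$$
which is false for large $s$. Hence $a$ is finite and $(T_n)$ is bounded. Letting $n\to\infty$ in \eqref{above} and \eqref{below}, we find that, for all very negative $t$,
$$U_{a-B-1}-e^{-\lambda(s-L)}\le u\le U_{a+B+1}+e^{-\lambda(s-L)}\quad\text{in }\H_i(L).$$
By Lemma~\ref{phase}, there is $\sigma_i$ such that $u-U_{\sigma_i}\to0$ as $\min(s,-t)\to+\infty$. For bounded $s$, both functions tend to $0$ as $t\to-\infty$. This is the second alternative.

\medskip\noindent{\it Step 3: conclusion.} Let $I$ be the set of indices for which the second alternative holds, and let $J$ be its complement. Steps~1 and~2 give \eqref{past}. By Definition~\ref{TF}, $\sup u(t,\cdot)=1$ and $\inf u(t,\cdot)=0$ for every $t$. The first equality shows that $I\ne\emptyset$. If $J$ were empty, then for very negative $t$ the positive function $u(t,\cdot)$ would be at least $1/2$ outside a compact set, contrary to the second equality. So $u$ is one of the solutions of Theorem~\ref{th1}.\hfill$\Box$

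\section{Applications and an example}

{\it Example 1.} Consider $u_t-\Delta u=f(u)$ with Neumann boundary conditions and straight branches, and suppose that there is a planar front $\phi(x\cdot e-c_ft)$ with $c_f>0$. Assumptions~\ref{Ar} and~\ref{Al} hold with straight extensions, and Theorem~\ref{th3} gives the statement conjectured in \cite{GHS}. The theorem applies equally to periodic branches carrying pulsating fronts with positive speeds in both directions. In every case, only the existence of the fronts and the complete propagation of the $u_i$ have to be checked.

\medskip\noindent{\it Example 2.} This example justifies the end of Remark~\ref{rem} and is not used elsewhere. Take $u_t-\Delta u=f(u)=u(1-u)(u-1/4)$ in $\Omega=\R\times(0,1)$, with branches $\{\pm x_1>0\}$. With straight extensions, all the assumptions of \cite{G} hold, and the $u_i$ are planar fronts, which propagate completely.

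Each of Assumptions~1.3 and~1.4 of \cite{G} involves the choice of an extension. We change only the one used for the outgoing front of $\{x_1>0\}$. We keep the strip and take the reaction
$$g+\chi(x_1)(f-g),\qquad g(u)=u(1-u)(2u-1)/8,$$
where $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-\ell]$ and to $1$ on $[0,+\infty)$. We claim that, for small $\ell$, there is exactly one front facing right with interfaces $\{x_1=0\}$.

Let $F,G$ be the primitives of $f,g$ vanishing at $0$. Then $G(1)=0$, and
$$H(u):=F(u)-G(u)=u^2(-3+14u-9u^2)/48$$
has a single zero $u_0$ in $(0,1]$, which is simple and less than $1/3$. For $x_1\le-\ell$, a stationary front $V(x_1)$ equals $\varphi(x_1-\xi)$ for some $\xi$, where $\varphi$ is the decreasing heteroclinic solution of $\varphi''+g(\varphi)=0$. Let $V_\xi$ be the continuation of this function as a stationary solution. The derivative of $V_\xi'^2/2+G(V_\xi)+\chi H(V_\xi)$ is $\chi'H(V_\xi)$, so $V_\xi(+\infty)=0$ requires
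$$\Phi(\xi):=\int\chi'H(V_\xi)\,dx_1=0.$$
A front must then take the value $u_0$ in $[-\ell,0]$, which confines $\xi$ to a fixed compact interval. On such intervals $\Phi(\xi)\to H(\varphi(-\xi))$ in $C^1$ as $\ell\to0$, so $\Phi$ has exactly one zero there for small $\ell$. For this $\xi$, the function $V_\xi$ does decrease to $0$, because $V_\xi(0)$ is close to $u_0$, $V'_\xi(0)<0$, and $F<0$ on $(0,1/3]$. Thus there is a unique stationary front $V(x_1)$.

Now let $v$ be any front facing right with interfaces $\{x_1=0\}$. The $u$-derivative of the reaction is less than $1<\pi^2$, and $v_{x_2}$ is a bounded entire solution of the linearized Dirichlet problem in the strip, so $v_{x_2}=0$. By \eqref{f}, $v$ approaches its limits at $x_1=\pm\infty$ exponentially, uniformly in $t$. Hence $\int(v_{x_1}^2/2-G(v)-\chi H(v))\,dx_1$ is a bounded Lyapunov functional, and all limit points of $v$ as $t\to\pm\infty$ are stationary fronts. They all equal $V$, so the functional is constant and $v=V$.

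The existence and uniqueness assumptions of \cite{G} therefore hold with a speed $c_r=0$. But the planar front entering the branch $\{x_1>0\}$ tends to $1$ locally and does not converge to $V$. So zero speeds must be excluded from Theorems~\ref{th2} and~\ref{th3}.

\end{document}
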